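\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\gB}{g_{\mathbb{B}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title[Characterizations of strong pseudoconvexity]{A short proof of the asymptotic characterizations of strong pseudoconvexity in $\mathbb{C}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32T15, 32T25, 53C20}
\keywords{Strong pseudoconvexity, Finite type, Scaling, Holomorphic sectional curvature}

\begin{abstract}
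Liu, Pu and Wang showed that, for smoothly bounded pseudoconvex domains of finite type in $\mathbb{C}^2$, strong pseudoconvexity can be read off from the boundary limits of volume elements, of invariant metrics, or of the curvature of a complete K\"ahler metric. We give a short proof of their theorem. It deduces strong pseudoconvexity from each condition using only textbook results.
\end{abstract}

\maketitle

\section{Introduction}
Strong pseudoconvexity is a condition on the boundary of a domain, but it has intrinsic consequences: seen from points close to the boundary, the domain resembles the unit ball. Building on work of Diederich, Forn\ae ss and Wold \cite{DFW}, Deng, Guan and Zhang expressed this by means of the squeezing function $s_\Omega$.

\begin{thm}[{\cite[Theorem 1.3]{DGZ}}]\label{known}
If $\Omega\subset\CC^n$ is a bounded strongly pseudoconvex domain with $C^2$ boundary, then $s_\Omega(x)\to1$ as $x\to\partial\Omega$.
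\end{thm}

The converse was proved by Zimmer \cite{Zim} for convex domains with $C^{2,\alpha}$ boundary, by Joo and Kim \cite{JK} for domains of finite type in $\CC^2$, and by Nikolov \cite{Nik} at h-extendible points. A recent preprint of Qin \cite{Qin} treats all bounded pseudoconvex domains with $C^{2,\alpha}$ boundary. For convex domains with $C^{2,\alpha}$ boundary, Bracci, Gaussier and Zimmer \cite{BGZ} replaced the squeezing function by the curvature of a complete K\"ahler metric. Such a hypothesis provides no embedding into the ball to start from.

Our purpose is to give a simpler proof of the following theorem of Liu, Pu and Wang. The invariants are defined in Sect.~\ref{sec2}, and all limits are taken as $x\to\partial\Omega$.

\begin{thm}[{\cite[Theorem 1.2]{LPW}}]\label{main}
For a smoothly bounded pseudoconvex domain $\Omega\subset\CC^2$ of finite type, the following conditions are equivalent.

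(1) $\Omega$ is strongly pseudoconvex.

(2) $s_\Omega(x)\to1$.

(3) $M^C_\Omega(x)/M^K_\Omega(x)\to1$.

(4) $C_\Omega(x,v)/K_\Omega(x,v)\to1$ and $B_\Omega(x,v)/K_\Omega(x,v)\to\sqrt3$, uniformly in $v\neq0$.

(5) There are a complete K\"ahler metric $g$ on $\Omega$ and a constant $c>0$ such that $H(g)(x,v)\to-c$, uniformly in $v\ne0$.
\end{thm}

As in \cite{LPW}, the implication (1)$\Rightarrow$(2) is quoted from Theorem \ref{known}, and the work lies in returning to (1) from (3), (4) and (5). The original proof rests on Catlin's and McNeal's estimates, stability theorems for the Kobayashi metric, the K\"ahler--Ricci flow, the quasi-bounded geometry of Wu and Yau, the characterizations of the ball by Graham--Wu, Stanton and Greene--Krantz, and Huang's reflection principle. We use none of these results.

We keep the idea of scaling. At a boundary point of type $m$, diagonal dilations of $\Omega$ converge to a homogeneous model $\hO$, and we prove two facts about it.
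\begin{itemize}
\item Maps from a ball into the dilated domains, with a fixed centre, form a normal family, even if they are only asymptotically holomorphic (Proposition \ref{normal}). This comes down to Liouville's theorem.
\item If $\hO$ is biholomorphic to the ball, then $m=2$ (Proposition \ref{rigid}). Otherwise $\CC^2$ would contain three nonzero orthogonal vectors.
\end{itemize}
With the first fact, each of (3), (4) and (5) shows that $\hO$ is a ball. The saving is largest for (5): the exponential maps of $g$ converge to the required biholomorphism, so the metric need not be smoothed and no limit of metrics is taken.

Several ideas are borrowed. Proving normality of scaled maps by a renormalization in the manner of Zalcman \cite{Zal} is due to Berteloot \cite{Ber1,Ber2}, and Miniowitz \cite{Min} renormalized quasiregular maps. Proposition \ref{rigid} is a special case of a theorem of Coupet and Pinchuk \cite{CP}, which Nikolov \cite{Nik} invokes at the same stage. Our direct proof applies Calabi's argument on isometric embeddings \cite{Cal} to the normal growth exponent of the Bergman kernel, known from \cite{BSY}; growth along the normal also drives \cite{Zim,Qin}. The treatment of (3) follows Wong \cite{Won1} and Nikolov \cite{Nik}, and the last step for (4) is an easy case of the results of Wong \cite{Won2} and Stanton \cite{Sta}. For (5) we use an approximate form of \'E.~Cartan's construction of isometries between space forms. That normal coordinates are nearly holomorphic is familiar in K\"ahler geometry; see for instance \cite{CT}.

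Sect.~\ref{sec2} contains definitions and general lemmas. Sect.~\ref{sec3} sets up the scaling and proves the compactness statements, and Sect.~\ref{sec4} completes the proof of Theorem \ref{main}.

\section{Preliminaries}\label{sec2}
\subsection{Notations}
We write $|\cdot|$ for Euclidean norms and the associated operator norms, $\BB(a,\delta)$ for the Euclidean ball with centre $a$ and radius $\delta$, $\BB^k$ for the unit ball of $\CC^k$, and $\Delta=\BB^1$. K\"ahler metrics are smooth, and $|v|_g$ is the length of $v$ in the metric $g$. The invariant metric on $\BB^k$ with $|v|_{\gB}=|v|$ at the origin is denoted by $\gB$. Subsequences are not relabelled, and finitely many terms of a sequence may be discarded.

\subsection{The Invariant Metrics}
Let $D\subset\CC^2$ be a bounded domain and $x\in D$. Its Kobayashi and Carath\'eodory metrics and volume elements are
\begin{align*}
K_D(x,v)&=\inf\{\lambda>0: f\in\operatorname{Hol}(\Delta,D),\ f(0)=x,\ \lambda f'(0)=v\},\\
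C_D(x,v)&=\sup\{|dh_x(v)|: h\in\operatorname{Hol}(D,\Delta),\ h(x)=0\},\\
M^K_D(x)&=\inf\{|\det f'(0)|^{-2}: f\in\operatorname{Hol}(\BB^2,D),\ f(0)=x\},\\
M^C_D(x)&=\sup\{|\det h'(x)|^{2}: h\in\operatorname{Hol}(D,\BB^2),\ h(x)=0\}.
\end{align*}
The Bergman kernel is $\kappa_D(x,y)=\sum e_\nu(x)\overline{e_\nu(y)}$, where $(e_\nu)$ is any orthonormal basis of the space $A^2(D)$ of square integrable holomorphic functions. We put $\kappa_D(x)=\kappa_D(x,x)$. The square $B_D(x,v)^2$ of the Bergman metric is the Levi form of $\log\kappa_D$. On the ball, $\kappa_{\BB^2}(x)=2\pi^{-2}(1-|x|^2)^{-3}$ and $B_{\BB^2}^2=3\gB$.

\subsection{Holomorphic Sectional Curvature}
For a K\"ahler metric $g$, let $H(g)(x,v)$ be the sectional curvature at $x$ of the complex line spanned by $v$. Thus $H(\gB)=-4$. We use three classical facts; see \cite[Chapter IX, \S7]{KN} for the first two and \cite[Chapter 2]{Kob} for the third, the Ahlfors--Schwarz lemma.
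\begin{itemize}
\item[(H1)] The curvature tensor at a point is recovered from the quartic form $H(g)(x,v)|v|_g^4$ by a universal linear formula. So if $H(g)(x,\cdot)$ is uniformly close to $-4$, the components of the tensor in any unitary frame are close to those of $\gB$, which are the same in all unitary frames.
\item[(H2)] A complete simply connected K\"ahler surface with $H(g)\equiv-4$ is biholomorphic to $\BB^2$.
\item[(H3)] If $f$ is a holomorphic map from $\Delta$ into a K\"ahler manifold with $H(g)\le-1$, then $|f'(0)|_g\le2$.
\end{itemize}

\subsection{Squeezing Function}
The number $s_D(x)$ is the supremum of those $s$ for which some injective holomorphic map $f:D\to\BB^2$ satisfies $f(x)=0$ and $f(D)\supset\BB(0,s)$. The next lemma is well known, and we include its proof.

\begin{lemma}\label{easy}
For a bounded domain $\Omega\subset\CC^2$, condition (2) of Theorem \ref{main} implies (3), (4) and (5).
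\end{lemma}

\begin{proof}
Let $x_j\to\partial\Omega$. By (2), the pointed domain $(\Omega,x_j)$ is biholomorphic to some $(D_j,0)$ with $\BB(0,s_j)\subset D_j\subset\BB^2$ and $s_j\to1$. Comparison with the two balls shows that $C_{D_j}(0,v)$ and $K_{D_j}(0,v)$ lie between $|v|$ and $|v|/s_j$, that $M^C_{D_j}(0)$ and $M^K_{D_j}(0)$ lie between $1$ and $s_j^{-4}$, and that $\kappa_{D_j}(x)\to\kappa_{\BB^2}(x)$ locally uniformly.

The kernels $\kappa_{D_j}(x,y)$ are holomorphic in $(x,\bar y)$ and are locally bounded by the Cauchy--Schwarz inequality. A limit is determined by its values on the diagonal, so they converge to $\kappa_{\BB^2}(x,y)$ in $C^\infty_{\rm loc}$. This gives (3), (4) and $H(B_\Omega^2)\to-4/3$.

For large $j$ it also gives $B_{D_j}(x,v)\ge|v|$ when $|x|\le1/2$. Hence the Bergman ball of radius $1/2$ about $x_j$ is relatively compact in $\Omega$. So no sequence tending to $\partial\Omega$ is Cauchy, and the Bergman metric is complete.
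\end{proof}

\subsection{Holomorphic and Asymptotically Holomorphic Maps}

\begin{lemma}\label{inverse}
If $G:D\to D'$ and $F:D'\to D$ are holomorphic maps between domains in $\CC^2$ and $F\circ G=\id$, then both are biholomorphic.
\end{lemma}

\begin{proof}
Since $dG$ is invertible, $G(D)$ is open. We have $G\circ F=\id$ on $G(D)$, hence on $D'$.
\end{proof}

\begin{defn}
Let $U\subset\CC^k$ be a domain, $k\in\{1,2\}$. A sequence of smooth functions $f_j$ is \emph{asymptotically holomorphic} on $U$ if, on each compact subset of $U$, the $f_j$ are defined for large $j$ and satisfy
\[
|\bar\partial f_j|\le\epsilon_j|df_j|\quad\text{with constants }\epsilon_j\to0.
\]
For maps into $\CC^2$ we require this of each component separately.
\end{defn}

Montel's theorem remains true for such sequences.

\begin{lemma}\label{montel}
A locally bounded, asymptotically holomorphic sequence has a subsequence that converges locally uniformly to a holomorphic limit.
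\end{lemma}

\begin{proof}
The Calder\'on--Zygmund inequality states that $\|du\|_{L^5}\le C\|\bar\partial u\|_{L^5}$ for $u\in C_c^\infty(\CC^k)$; see \cite[Chapter V]{Ahl} for $k=1$, and use Fubini's theorem for $k=2$. If $\chi$ is a cutoff function in $U$ and $u_j=\chi f_j$, then $|\bar\partial u_j|\le\epsilon_j|du_j|+2|f_j\,d\chi|$ for large $j$. Once $C\epsilon_j\le1/2$ we can absorb the first term, so $\|du_j\|_{L^5}$ is bounded. As $5>2k$, the theorems of Morrey and Arzel\`a--Ascoli give a convergent subsequence. Its limit is holomorphic because $\bar\partial f_j\to0$ in $L^5_{\rm loc}$.
\end{proof}

\section{Pseudoconvex domains of finite type in $\mathbb{C}^2$}\label{sec3}
From now on $\Omega$ is as in Theorem \ref{main}, $\rho$ is a smooth defining function, and $p\in\partial\Omega$ is fixed. Polynomial automorphisms of $\CC^2$ preserve the hypotheses and all five conditions of the theorem.

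\subsection{Scaling Sequence}
We recall the standard normal form. After a complex affine change of coordinates, $p=0$ and $d\rho_0=d(\re w)$, so that
\[
\rho(z,w)=\re w+\rho(z,0)+O\big(|zw|+|w|^2\big).
\]
Let $P(z)$ be the lowest nonzero homogeneous term in the Taylor series of $\rho(z,0)$. Its degree $m$ is at least $2$ and at most the type of $p$. If $P$ is harmonic, say $P=\re(bz^m)$, then substituting $w-bz^m$ for $w$ increases $m$. After finitely many such steps, $P$ is not harmonic. For $t>0$ put
\[
\alpha_t(z,w)=(t^{1/m}z,tw),\quad \Omega_t=\alpha_t(\Omega),\quad r(z,w)=\re w+P(z),\quad \hO=\{r<0\}.
\]
By Taylor's formula, $t\,\rho\circ\alpha_t^{-1}\to r$ in $C^2_{\rm loc}(\CC^2)$ as $t\to\infty$. The Levi condition passes to the limit, so $P_{z\bar z}\ge0$ and $r$ is plurisubharmonic. If $m=2$, then $\rho_{z\bar z}(0)=P_{z\bar z}>0$, and $\Omega$ is strongly pseudoconvex at $p$. The convergence also gives the following.
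\begin{itemize}
\item[(S1)] A compact set $Q\subset\hO$ lies in $\Omega_t$ for large $t$, and $\alpha_t^{-1}(Q)$ shrinks to $p$.
\item[(S2)] If $t_j\to\infty$, $x_j\in\Omega_{t_j}$ and $x_j\to x$, then $r(x)\le0$.
\end{itemize}
Our scaling sequence is $\Omega_j$, $j\in\mathbb{N}$, with base point $q=(0,-1)$. Note that
\[
\Psi(z,w)=\big(z,\ \im w,\ \log(-r(z,w))\big)
\]
is a diffeomorphism of $\hO$ onto $\CC\times\mathbb{R}^2$ with $\Psi(q)=0$. In particular, $\hO$ is simply connected.

\subsection{Normality of Scaled Maps}

\begin{proposition}\label{normal}
Let $k\in\{1,2\}$ and $x\in\hO$. Let $F_j:\BB^k\to\Omega_j$ be an asymptotically holomorphic sequence, defined for infinitely many $j$, with $F_j(0)=x$. Then a subsequence converges locally uniformly to a holomorphic map $F:\BB^k\to\hO$.
\end{proposition}

\begin{proof}
It suffices to show that the sequence is locally bounded. Lemma \ref{montel} then gives a holomorphic limit $F$, and $r\circ F\le0$ by (S2). Since $r(F(0))<0$, the maximum principle gives $r\circ F<0$.

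Put $N(z,w)=|z|^m+|w|$, so that $N\circ\alpha_t=tN$. Suppose that, along a subsequence, the maximum of $N\circ F_j$ on some ball $|\zeta|\le s_0<1$ tends to infinity. Fix $s\in(s_0,1)$. Choose numbers $A_j\ge1$ tending to infinity so slowly that
\[
\max_{|\zeta|\le s}\ (1-|\zeta|/s)^{A_j}N(F_j(\zeta))\longrightarrow\infty,
\]
and let this maximum be attained at $\zeta_j$. Then $|\zeta_j|<s$ and $N_j:=N(F_j(\zeta_j))\to\infty$. Define
\[
\eta_j=\frac{s-|\zeta_j|}{A_j},\qquad E_j(\xi)=\alpha_{1/N_j}\big(F_j(\zeta_j+\eta_j\xi)\big)\quad\text{for }|\xi|<A_j.
\]
The sequence $E_j$ is asymptotically holomorphic on $\CC^k$, since $|\zeta_j+\eta_j\xi|<s$ and $\alpha_{1/N_j}$ is diagonal. The choice of $\zeta_j$ gives
\begin{equation}\label{growth}
N(E_j(\xi))\le\left(\frac{s-|\zeta_j|}{s-|\zeta_j+\eta_j\xi|}\right)^{A_j}\le\left(1-\frac{|\xi|}{A_j}\right)^{-A_j}\longrightarrow e^{|\xi|}.
\end{equation}
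By Lemma \ref{montel}, a subsequence converges to an entire map $E=(Z,W):\CC^k\to\CC^2$.

This map is not constant. Indeed $N(E_j(0))=1$, while for large $j$ there is $\xi_j$ with $|\xi_j|\le1$ and $N(E_j(\xi_j))\le1/2$. If $|\zeta_j|\ge\eta_j$, take $\xi_j=-\zeta_j/|\zeta_j|$, for which the first bound in \eqref{growth} is $(1+1/A_j)^{-A_j}\le1/2$. Otherwise take $\xi_j=-\zeta_j/\eta_j$, for which $N(E_j(\xi_j))=N(x)/N_j$.

On the other hand, $E_j$ takes values in $\Omega_{j/N_j}$. If $j/N_j$ has a bounded subsequence, then $E$ is bounded because $\Omega$ is, contrary to Liouville's theorem. So $j/N_j\to\infty$, and (S2) gives $r\circ E\le0$. A plurisubharmonic function on $\CC^k$ that is bounded above is constant. Hence $\re W+P(Z)$ is constant, and its Laplacian vanishes:
\[
P_{z\bar z}(Z)\,|dZ|^2=0.
\]
The nonzero polynomial $P_{z\bar z}$ vanishes on no open set, so $Z$ is constant. Then so are $\re W$ and $W$, a contradiction.
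\end{proof}

\subsection{Compactness of Bergman Metrics}
For Bergman metrics, an upper bound alone controls all derivatives.

\begin{lemma}\label{bergman}
Let $D\subset\CC^2$ be a bounded domain. Suppose that $B_D(x,v)\le L|v|$ on $\BB(a,\delta)\subset D$, where $2L\delta<1$. Then each derivative of the coefficients of $B_D^2$ at $a$ is bounded in terms of $\delta$ and the order of the derivative only.
\end{lemma}

\begin{proof}
Choose an orthonormal basis $e_0,e_1,\dots$ of $A^2(D)$ with $e_\nu(a)=0$ for $\nu\ge1$. Then $u=(e_1,e_2,\dots)/e_0$ is a holomorphic map from $\{e_0\ne0\}$ to $\ell^2$, with $u(a)=0$ and $\kappa_D=|e_0|^2(1+\|u\|^2)$. So $B_D^2$ is the Levi form of $\log(1+\|u\|^2)$, that is,
\[
B_D(x,v)^2=\frac{\|du(v)\|^2}{1+\|u\|^2}-\frac{|\langle du(v),u\rangle|^2}{(1+\|u\|^2)^2}\ge\frac{\|du(v)\|^2}{(1+\|u\|^2)^2}.
\]
Move outwards along a radius of $\BB(a,\delta)$. As long as $\|u\|\le1$, we have $|e_0|^2\ge\kappa_D/2>0$ and $\|du\|\le2L$. Since $2L\delta<1$, it follows that $u$ is defined and $\|u\|<1$ on all of $\BB(a,\delta)$. Now apply Cauchy's estimates to $u$.
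\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}
We first show that the model can be a ball only at a strongly pseudoconvex point.

\begin{proposition}\label{rigid}
If $\hO$ is biholomorphic to $\BB^2$, then $m=2$.
\end{proposition}

\begin{proof}
Let $G:\hO\to\BB^2$ be a biholomorphism with $G(q)=0$. For $t>0$ and $\tau\in\mathbb{R}$, the automorphism $(z,w)\mapsto(t^{1/m}z,tw+i\tau)$ of $\hO$ sends $q$ to $(0,-t+i\tau)$ and has Jacobian determinant $t^{1+1/m}$. Apply the transformation rule for the Bergman kernel to $G$ and to these automorphisms. For $\re w<0$ we get
\[
\frac{2}{\pi^2}\,\frac{|\det G'(0,w)|^2}{(1-|G(0,w)|^2)^3}=\kappa_{\hO}\big((0,w)\big)=\kappa_{\hO}(q)\,|\re w|^{-2-2/m}.
\]
Put $w=(\zeta-1)/(\zeta+1)$ with $\zeta\in\Delta$, so that $|\re w|=(1-|\zeta|^2)/|1+\zeta|^2$, and let $\varphi(\zeta)=G(0,w)$. Taking logarithms, we find that
\[
\log(1-|\varphi(\zeta)|^2)-\beta\log(1-|\zeta|^2),\qquad \beta=\frac{2+2/m}{3},
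\]
is harmonic. Since $\varphi(0)=0$, every term of its Taylor series at $0$ is divisible by $\zeta\bar\zeta$. It therefore vanishes identically. Writing $\varphi(\zeta)=\sum_{\nu\ge1}v_\nu\zeta^\nu$ with $v_\nu\in\CC^2$, we obtain
\begin{align*}
\sum_{\mu,\nu}\langle v_\mu,v_\nu\rangle\zeta^\mu\bar\zeta^\nu&=1-(1-|\zeta|^2)^\beta\\
&=\beta|\zeta|^2+\frac{\beta(1-\beta)}{2}|\zeta|^4+\frac{\beta(1-\beta)(2-\beta)}{6}|\zeta|^6+\cdots.
\end{align*}
If $m>2$, then $0<\beta<1$. So $v_1,v_2,v_3$ are nonzero and mutually orthogonal, which is impossible in $\CC^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{known} and Lemma \ref{easy}, (1) implies (2), and (2) implies (3), (4) and (5). The point $p\in\partial\Omega$ was arbitrary. By Proposition \ref{rigid}, it remains to show that each of (3), (4) and (5) makes $\hO$ biholomorphic to $\BB^2$.
\medskip

\noindent$(3)\Longrightarrow(1)$: The quotient in (3) is biholomorphically invariant, so its value for $\Omega_j$ at $q$ tends to $1$. Hence there are holomorphic maps $f_j:\BB^2\to\Omega_j$ and $h_j:\Omega_j\to\BB^2$ with
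\[
f_j(0)=q,\qquad h_j(q)=0,\qquad|\det(h_j\circ f_j)'(0)|\to1.
\]
By Proposition \ref{normal}, Montel's theorem and the maximum principle, we may assume that they converge to $f:\BB^2\to\hO$ and $h:\hO\to\BB^2$. The self-map $T=h\circ f$ of $\BB^2$ fixes $0$, and $|\det T'(0)|=1$. The Schwarz lemma gives $|T'(0)|\le1$, so $T'(0)$ is unitary. By H.~Cartan's uniqueness theorem \cite[Theorem 2.1.1]{Rud}, $T=T'(0)$. Now Lemma \ref{inverse} applies to $f$ and $T^{-1}\circ h$.
\medskip

\noindent$(4)\Longrightarrow(1)$: By invariance and (S1), $C_{\Omega_j}/K_{\Omega_j}\to1$ and $B_{\Omega_j}/K_{\Omega_j}\to\sqrt3$ uniformly over compact subsets of $\hO$. Also $K_{\Omega_j}(x,v)\le|v|/\delta$ whenever $\BB(x,\delta)\subset\Omega_j$. So the forms $B_{\Omega_j}^2/3$ are locally bounded on $\hO$. By Lemma \ref{bergman}, a subsequence converges in $C^\infty_{\rm loc}$ to a semipositive Hermitian form $g$, and
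\begin{equation}\label{limit}
|v|_g=\lim K_{\Omega_j}(x,v)=\lim C_{\Omega_j}(x,v)
\end{equation}
locally uniformly on $\hO\times\CC^2$.

Fix $x\in\hO$ and $v\ne0$, and take nearly extremal maps for $K_{\Omega_j}(x,v)$ and $C_{\Omega_j}(x,v)$. Proposition \ref{normal} and Montel's theorem give limits $f:\Delta\to\hO$ and $h:\hO\to\Delta$ with
\[
f(0)=x,\qquad |v|_g\,f'(0)=v,\qquad h(x)=0,\qquad dh_x(v)=|v|_g.
\]
In particular $|v|_g>0$. Thus $g$ is positive definite, and it is K\"ahler as a smooth limit of K\"ahler metrics.

Normalize $|v|_g=1$. The Schwarz lemma gives $h\circ f=\id$. Holomorphic maps do not increase the Kobayashi metric, so \eqref{limit} gives $f^*g\le\gB$ and $h^*\gB\le g$. Hence $f$ preserves distances, and is therefore a totally geodesic isometric embedding. It follows that $H(g)(x,v)=-4$, and that the geodesic with initial vector $v$ is $t\mapsto f(\tanh t)$, defined for all real $t$. Since $(x,v)$ was arbitrary, $g$ is complete and $H(g)\equiv-4$. By (H2), $\hO$ is biholomorphic to $\BB^2$.
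\medskip

\noindent$(5)\Longrightarrow(1)$: Multiply $g$ by a constant so that $c=4$, and let $g_j=(\alpha_j^{-1})^*g$, a complete K\"ahler metric on $\Omega_j$. Choose complex linear isometries $L_j:(T_0\BB^2,\gB)\to(T_q\Omega_j,g_j)$ and put
\[
F_j=\exp^{g_j}_q\circ L_j\circ(\exp_0^{\gB})^{-1}:\BB^2\to\Omega_j.
\]

\emph{Step 1: the maps $F_j$ have a holomorphic limit.} We claim that
\begin{equation}\label{cartan}
dF_j=U_j\circ(I+S_j),\qquad S_j\to0\ \text{ locally uniformly on }\BB^2,
\end{equation}
where $U_j(\zeta):(T_\zeta\BB^2,\gB)\to(T_{F_j(\zeta)}\Omega_j,g_j)$ is a complex linear isometry.

Let $\zeta=\exp_0X$. Transport a unitary frame of $T_0\BB^2$ in parallel along $\exp_0(tX)$, and its image under $L_j$ along $\exp_q(tL_jX)$, for $0\le t\le1$. The frames stay unitary because the metrics are K\"ahler. Let $U_j(\zeta)$ match them at $t=1$. In the underlying real frames, the differentials of $\exp_0$ and $\exp_q\circ L_j$ at $X$ are the matrices $Y(1)$ and $Y_j(1)$ determined by the Jacobi equations
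\[
Y''+\mathcal{R}Y=0,\qquad Y_j''+\mathcal{R}_jY_j=0,
\]
with value $0$ and derivative $I$ at $t=0$. Here $\mathcal{R}$ and $\mathcal{R}_j$ represent the curvature operators $R(\cdot,\dot\gamma)\dot\gamma$ along the two geodesics, whose velocities have the same constant components.

Since $g$ is complete, the $g$-balls of any fixed radius about $\alpha_j^{-1}(q)$ eventually miss each compact subset of $\Omega$. By (5) and (H1), $\mathcal{R}_j\to\mathcal{R}$ uniformly for $0\le t\le1$ and bounded $X$. Hence $Y_j(1)Y(1)^{-1}\to I$ uniformly for bounded $X$, which is \eqref{cartan}.

By \eqref{cartan}, the differential of a component $f_j$ of $F_j$ has the form $\lambda_j\circ(I+S_j)$ with $\lambda_j$ complex linear. So $|\bar\partial f_j|\le|S_j||\lambda_j|$ and $|df_j|\ge(1-|S_j|)|\lambda_j|$, and the sequence $F_j$ is asymptotically holomorphic. By Proposition \ref{normal} we may assume that it converges to a holomorphic map $F:\BB^2\to\hO$.

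\emph{Step 2: $F$ has a holomorphic right inverse.} Fix $b>0$ and let $V=\{|\Psi|<b\}\Subset\hO$. By (S1) and (5), $H(g_j)\le-1$ on a fixed neighbourhood of $\overline V$ for large $j$. Applying (H3) to affine discs of a fixed small radius gives
\begin{equation}\label{upper}
|v|_{g_j}\le C|v|\quad\text{on }V,
\end{equation}
with $C$ independent of $j$. So the paths $\gamma_x(t)=\Psi^{-1}(t\Psi(x))$, $0\le t\le1$, which join $q$ to $x\in V$, have $g_j$-length at most some $\ell$ independent of $x$ and $j$.

By \eqref{cartan}, for large $j$ we have $|dF_j(v)|_{g_j}\ge\frac12|v|_{\gB}$ on the closed $\gB$-ball of radius $2\ell+1$ about $0$. Thus $F_j$ is a local diffeomorphism there, and lifting a path through $F_j$ at most doubles its length. The lift of $\gamma_x$ starting at $0$ therefore exists up to time $1$ and stays within distance $2\ell$ of $0$. Call its endpoint $G_j(x)$. The lift $\sigma$ solves $\dot\sigma=dF_j(\sigma)^{-1}\dot\gamma_x$, so $G_j$ is smooth on $V$. Moreover
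\[
F_j\circ G_j=\id,\qquad dG_j=(I+S_j)^{-1}\circ U_j^{-1},
\]
with $S_j$ and $U_j$ evaluated at $G_j(x)$.

The maps $U_j^{-1}$ are complex linear, and are bounded in the Euclidean norm by \eqref{upper}. So on $V$ the $G_j$ take values in a fixed compact subset of $\BB^2$, their differentials are uniformly bounded, and $\bar\partial G_j\to0$ uniformly. Their definition does not depend on $b$. Letting $b\to\infty$ and taking a diagonal subsequence, we obtain a holomorphic limit $G:\hO\to\BB^2$ with $F\circ G=\id$. By Lemma \ref{inverse}, $G$ is biholomorphic.
\end{proof}

\end{document}
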